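# Products, Thom isomorphisms and push-forwards in parametrised cohomology: a short proof

Claude

*Autonomous unpublished manuscript*

## Introduction

A twisted cohomology theory assigns groups $E^*(Y;q)$ to a space $Y$ with a map $q:Y\to B$, called the twist. It is represented by an ex-spectrum $E$ over $B$, and a class is a homotopy class of lifts of $q$ to one of the spaces of $E$. In the standard example, twisted $K$-theory over $B=K(\mathbb Z,3)$ [AS], multiplying classes adds their twists. A product on $E$ must therefore cover a product on $B$, which the fibrewise smash product of [MS] does not do.

Waldmüller [W] developed such products when a pointed $E_\infty$-operad $\mathcal P$ acts on $B$. His main result has three parts.

1. Pushing the external smash product forward along $B\times B\to B$ makes $Ho\,\mathcal S_B$ symmetric monoidal.
2. In the cohomology theory of any monoid in this category, oriented vector bundles have Thom isomorphisms.
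3. Proper oriented maps have push-forwards, which are functorial and satisfy a projection formula.

We prove all three, for the same product and the same maps. In the second part we remove the assumption that the base of the bundle is a finite complex.

The original proof attaches isomorphisms of derived functors to homotopies, and then studies composites of homotopies and homotopies between them. It goes on to use a spectral sequence, and it deforms the twists to make collapse maps fibrewise. Ando, Blumberg and Gepner [ABG] later obtained products and twisted Umkehr maps from the theory of symmetric monoidal $\infty$-categories. Hebestreit, Sagave and Schlichtkrull [HSS] obtained products by replacing $B$ with a commutative $\mathcal I$-space monoid and building a model category over it. Lahtinen [La] treats Umkehr maps through fibred categories and Costenoble–Waner duality. These theories give more than a structure on the homotopy category, which is all we claim. None of their machinery is needed for the three statements above.

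We push forward along the whole action $\mathcal P(j)\times B^j\to B$. Every bracketing of $j$ factors then maps to one and the same spectrum by a weak equivalence, and coherence follows. The Thom isomorphism comes from one map of ex-spectra, which is an equivalence on each fibre. The push-forward is a cup product with supports, so its properties reduce to associativity.

The ingredients have precedents. Tensor products parametrised by an operad occur in [KM] and, as functor-operads, in [McS]. Unbracketed products are used in [HHM, §6.3] to make a homotopy category symmetric monoidal. The fibrewise view of the Thom isomorphism is that of [MS, Chapter 20] and [ABG], and untwisted push-forwards are treated with supports in [Do, Chapter VIII] and [FM]. Our contribution is the short route through these ideas. Besides classical topology, the proof of the three statements uses only Theorem 1, which involves no product on the base.

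Chapter 1 constructs the monoidal structure (Theorem 5). Chapter 2 proves the Thom isomorphism (Theorem 8) and the properties of push-forwards (Theorems 11 and 12). Chapter 3 shows how group actions give examples.

## 1 Basic constructions

### 1.1 Ex-spectra

Base spaces are weak Hausdorff $k$-spaces, and $\mathcal S_A$ is the category of orthogonal ex-spectra over $A$ [MS, Chapter 11]. A map $f:A\to A'$ gives adjoint functors $f_!$ and $f^*$. The external smash product $\barwedge:\mathcal S_A\times\mathcal S_{A'}\to\mathcal S_{A\times A'}$ is associative, commutative and unital, and
$$f_!X\barwedge g_!Y\cong(f\times g)_!(X\barwedge Y),\qquad g_!f_!\cong(gf)_!.$$
These point-set isomorphisms are coherent, and we suppress them.

**Theorem 1** [Ma, §6.3, Lemmas 6.4.1 and 6.4.3]. *The category $\mathcal S_A$ has a model structure with the following properties.*

- *The weak equivalences are the stable equivalences of [MS]. Between spectra whose levels are Serre fibrations over $A$, these are the maps which induce isomorphisms on the stable homotopy groups of all fibres.*
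- *A spectrum is fibrant if and only if its levels are Serre fibrations over $A$ and its fibres are $\Omega$-spectra.*
- *The functor $\Sigma^\infty$ is left Quillen on ex-spaces, where relative cell complexes are cofibrations.*
- *The product $\barwedge$ is a left Quillen bifunctor. The functor $f_!$ is left Quillen, and is a Quillen equivalence if $f$ is a weak equivalence.*

The homotopy category is thus the one used in [W]. We regard it as the localisation of the category of cofibrant objects.

### 1.2 Pairs

Let $\Gamma Y\to Y$ be the realisation of the singular complex of $Y$. For a pair $(Y,A)$ and a map $q:Y\to B$, put
$$C(Y,A;q):=\Sigma^\infty(\Gamma Y\cup_{\Gamma A}B)\in\mathcal S_B .$$
This is a cofibrant model for the mapping cone of $A\to Y$ over $B$, and $g_!C(Y,A;q)=C(Y,A;gq)$. We omit $A$ if it is empty.

**Lemma 2.** *(a) A map of pairs over $B$ induces a weak equivalence on $C$ if it is a weak equivalence on both members. So does the inclusion $(U,U\setminus Z)\subset(Y,Y\setminus Z)$, for $Z$ closed and $U\supset Z$ open.*

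*(b) There are natural associative, commutative and unital maps*
$$C(Y,A;q)\barwedge C(Y',A';q')\to C(Y\times Y',\,A\times Y'\cup Y\times A';\,q\times q').$$
*They are isomorphisms if $A$ or $A'$ is empty, and weak equivalences if both are open.*

**Proof:** The functor $\Gamma$ preserves finite products. Hence the left side in (b) is the suspension spectrum of $\Gamma(Y\times Y')$ with $\Gamma(A\times Y')\cup\Gamma(Y\times A')$ collapsed onto the base. This defines the maps and settles the empty case. For open sets $U,U'$, the inclusion $\Gamma U\cup\Gamma U'\subset\Gamma(U\cup U')$ is a weak equivalence, by the theorem on small simplices. The remaining claims follow from this and the gluing lemma. $\square$

### 1.3 Operads

Let $\mathcal P$ be an operad with composition $\gamma$, with $\mathcal P(0)=\{*\}$, and with all $\mathcal P(j)$ contractible. Let it act on $B$ by $\theta_j:\mathcal P(j)\times B^j\to B$. Write $\theta(w):B^j\to B$ for the operation of $w\in\mathcal P(j)$, and put $e=\theta(*)\in B$.

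**Definition 3.** For a space $\kappa:K\to\mathcal P(j)$ over $\mathcal P(j)$ and $X_1,\dots,X_j\in\mathcal S_B$, set
$$T_K(X_1,\dots,X_j):=\theta_{j!}\bigl(C(K;\kappa)\barwedge X_1\barwedge\dots\barwedge X_j\bigr).$$

This is functorial in $K$. For a single point $w$ it is $T_w=\theta(w)_!(X_1\barwedge\dots\barwedge X_j)$. Associativity and equivariance of the action give
$$T_K(T_{K_1},\dots,T_{K_k})=T_{K\times K_1\times\dots\times K_k},\tag{1}$$
$$T_K(X_{\sigma^{-1}(1)},\dots,X_{\sigma^{-1}(j)})=T_{K\sigma}(X_1,\dots,X_j).\tag{2}$$
In (1) the product maps to the operad by $\gamma$. In (2), $K\sigma$ is $K$ with its structure map followed by the permutation $\sigma$. In each case the two sides are push-forwards of the same external smash product along the same map.

**Lemma 4.** *The functor $T_K$ preserves cofibrant objects and weak equivalences between them. If $K$ is contractible, then $T_K\to T_{\mathcal P(j)}$ is a weak equivalence on cofibrant objects.*

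**Proof:** If $K$ is contractible, $C(K;\kappa)\to C(\mathcal P(j);\mathrm{id})$ is a weak equivalence of cofibrant objects by Lemma 2(a). Both claims now follow because $\barwedge$ and $\theta_{j!}$ are left Quillen. $\square$

For $w,w'\in\mathcal P(j)$, we call the zigzag
$$T_w\xrightarrow{\ \sim\ }T_{\mathcal P(j)}\xleftarrow{\ \sim\ }T_{w'}$$
the *canonical isomorphism* between these functors on $Ho\,\mathcal S_B$. Two facts are immediate.

- **(A)** A composite of canonical isomorphisms is canonical.
- **(B)** If $K$ is contractible and has points over $w$ and $w'$, then the resulting zigzag $T_w\to T_K\leftarrow T_{w'}$ is the canonical isomorphism. Indeed, all three terms map compatibly to $T_{\mathcal P(j)}$.

**Theorem 5.** *For every $p\in\mathcal P(2)$, the category $Ho\,\mathcal S_B$ is symmetric monoidal, with product and unit*
$$X\otimes Y=\theta(p)_!(X\barwedge Y)\quad(X,Y\text{ cofibrant}),\qquad \mathbf 1=e_!S .$$

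**Proof:** We have $\otimes=T_p$ and $\mathbf 1=T_*$, and the unit of the operad gives the identity functor. Consider a word in $\otimes$, $\mathbf 1$ and $X_1,\dots,X_j$ in which each variable occurs once. By (1) and (2), it equals $T_w(X_1,\dots,X_j)$ for a point $w\in\mathcal P(j)$. We define the associativity, unit and symmetry constraints to be the canonical isomorphisms between the relevant words.

An arrow in a coherence diagram arises from a constraint by substituting words for its variables and tensoring with identities. By (1) and (2), such an arrow is a zigzag $T_w\to T_K\leftarrow T_{w'}$ in which $K$ is a product of some $\mathcal P(k)$ with points. It is canonical by (B). All coherence diagrams therefore commute by (A). $\square$

Taking $K=[0,1]$ in (B) shows that each constraint is the isomorphism induced by any path from $w$ to $w'$. This is its definition in [W], so the two monoidal structures agree.

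## 2 Twisted cohomology theories

### 2.1 Definition and first properties

For $E\in\mathcal S_B$ and a closed set $Z\subset Y$, put
$$E^i(Y,A;q):=[S^{-i}\barwedge C(Y,A;q),E],\qquad E^i_Z(Y;q):=E^i(Y,Y\setminus Z;q).$$
We often keep the same letter for a twist or class and its pull-back. By Lemma 2(a), these groups are invariant under weak equivalences and satisfy excision.

Suppose that $E$ is fibrant and $(Y,A)$ is a relative cell complex. Then $\Sigma^\infty(Y\cup_AB)$ is cofibrant and weakly equivalent to $C(Y,A;q)$. By adjunction,
$$E^i(Y,A;q)=\pi_{-i}(\text{spectrum of lifts of }q\text{ to }E\text{ which equal the section on }A).\tag{3}$$

A homotopy $h$ from $q$ to $q'$ is a twist on $Y\times I$. Restriction to either end is an isomorphism, so we get
$$\psi(h):E^*(Y,A;q)\cong E^*(Y,A;q').$$

In the same way, twists $q_1,\dots,q_j$ define a twist on $\mathcal P(j)\times(Y,A)$, and restriction to each slice is an isomorphism. We use these restrictions to identify the groups $E^*(Y,A;\theta(w)(q_1,\dots,q_j))$ for all $w\in\mathcal P(j)$. The identification is $\psi$ of any path in $\mathcal P(j)$. Writing $q+r:=\theta(p)(q,r)$, we may thus drop brackets and summands $e$ from sums of twists.

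### 2.2 Products

From now on $(E,\mu,\eta)$ is a monoid in $(Ho\,\mathcal S_B,\otimes)$. Let $A,D\subset Y$ be open, or let one of them be empty. By Lemma 2(b), the formula $x\times y=\mu\circ(x\otimes y)$ defines a cross product. Pulling back along the diagonal gives
$$\cup:E^i(Y,A;q)\times E^k(Y,D;r)\to E^{i+k}(Y,A\cup D;q+r).$$

Let $J=[-1,1]$. The pair $(\mathbb R^m,\mathbb R^m\setminus J^m)$ has cone $S^m$, so $\eta$ defines classes $\sigma_m=\sigma_1^{\times m}\in E^m_{J^m}(\mathbb R^m;e)$. Put $s_mx:=x\times\sigma_m$.

**Lemma 6.** *The products are natural, associative and unital, and they commute with the isomorphisms $\psi$. The map*
$$s_m:E^*_Z(Y;q)\to E^{*+m}_{Z\times J^m}(Y\times\mathbb R^m;q)$$
*is an isomorphism. It satisfies $s_m(x\cup y)=x\cup s_my$, and for even $m$ also $s_m(x\cup y)=s_mx\cup y$.*

**Proof:** Naturality is clear, and it implies compatibility with $\psi$. Lemma 2(b) identifies $T_K$ of the cones of $j$ pairs with the cone of $K\times\prod(Y_i,A_i)$, naturally in $K$. On cones, the constraints of Theorem 5 are therefore the identifications of §2.1. The monoid axioms now give associativity and unitality.

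By the unit axiom, multiplying by $\sigma_m$ on either side is the suspension isomorphism. The two versions differ by the sign of interchanging two spheres, which is $+1$ for even $m$. The formulas follow from associativity. $\square$

### 2.3 Orientation

Assume now that $B$ is path-connected. Let $\pi:V\to M$ be a vector bundle of rank $n$, and let $V'$ be the complement of its zero section. The groups $E^*(V,V';q)$ are the reduced groups of the parametrised Thom space.

**Definition 7.** For a twist $q$ on $M$, a class $u\in E^n(V,V';q)$ is a *$q$-orientation* if, for each $z\in M$, its restriction freely generates the left $E^*(\mathrm{pt};e)$-module $E^*(V_z,V'_z;q(z))$.

**Theorem 8.** *Let $u$ be a $q$-orientation. For every base space $M$ and every twist $r$ on $M$, the map*
$$E^i(M;r)\to E^{i+n}(V,V';r+q),\qquad x\mapsto\pi^*x\cup u,$$
*is an isomorphism.*

**Proof:** If $M$ is a point, we use $\psi$ to move $r$ along a path to $e$. The claim is then Definition 7.

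In general, pull back along $\Gamma M\to M$ to make $M$ a CW-complex. Replace $(V,V')$ by the disc and sphere bundles $(DV,SV)$, which form a relative cell complex. Take $E$ cofibrant and fibrant. Then $\mu$ is represented by a map of spectra, with components $E(W)\barwedge E(\mathbb R^n)\to E(W\oplus\mathbb R^n)$ over $\theta(p)$. The class $u$ is represented by a lift $DV\to E(\mathbb R^n)$ of $q$ which equals the section on $SV$.

Let $F$ be the spectrum over $M$ formed by the fibrewise mapping spaces
$$F(W)_z=\operatorname{Map}_*\bigl(DV_z/SV_z,\ E(W\oplus\mathbb R^n)_{(r+q)(z)}\bigr).$$
Its fibres are $\Omega$-spectra. Its levels are Serre fibrations, because those of $E$ are and because $V$ is trivial over any disc mapping to $M$. So $F$ is fibrant, as is $r^*E$. Define
$$\tau:r^*E\to F,\qquad\tau(a)(v)=\mu(a,u(v)).$$
By (3) and the definition of the cup product, $\tau$ induces the map of the theorem on the homotopy groups of sections over $M$, up to the usual sign. For the same reason, on the fibre over $z$ it induces the map of the theorem for the point $z$. Thus $\tau$ is a weak equivalence by Theorem 1. By (3), applied over the base $M$, it induces an isomorphism on the homotopy groups of sections. $\square$

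### 2.4 Integration

Let $k:Y\subset X$ be a closed submanifold. Choose a tubular neighbourhood $\rho:U\to Y$, identified with the normal bundle $\nu$. Let $q$ and $r$ be twists on $X$, and let $u$ be a $q|_Y$-orientation of $\nu$.

The radial homotopy $(v,t)\mapsto q(tv)$ joins $q\rho$ to $q|_U$. Applying $\psi$ and excision to $u$ gives a class
$$[u]\in E^*_Y(U;q)=E^*_Y(X;q).$$
For closed $Z\subset Y$, the inclusion $(Y,Y\setminus Z)\subset(U,U\setminus\rho^{-1}Z)$ is a weak equivalence of pairs. Hence every $y\in E^*_Z(Y;r)$ has a unique extension $\tilde y\in E^*_{\rho^{-1}Z}(U;r)$. Define
$$k_*y:=\tilde y\cup[u]\ \in\ E^*_Z(U;r+q)=E^*_Z(X;r+q).$$
This commutes with enlarging $Z$. Lemma 6 and the uniqueness of extensions give
$$k_*(k^*x\cup y)=x\cup k_*y,\qquad (k\times\mathrm{id}_{\mathbb R^m})_*\,s_m=s_m\,k_*\quad(m\text{ even}).\tag{4}$$

Now let $f:M\to N$ be smooth and proper, and let $q$ be a twist on $N$. An embedding $\iota$ of $M$ in the interior of $J^m$ gives a closed embedding $\tilde f=(f,\iota):M\to N\times\mathbb R^m$. A *$q$-orientation of $f$* is an $f^*q$-orientation $u$ of $\nu(\tilde f)$. It is taken up to isotopy of $\iota$ and up to the stabilisation $(\iota,u)\mapsto((\iota,0),s_1u)$.

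**Definition 9.** The push-forward
$$f_!:E^*(M;f^*r)\to E^{*+\dim N-\dim M}(N;r+q)$$
is defined by requiring that $s_mf_!y$ be the image of $\tilde f_*y$ in $E^*_{N\times J^m}(N\times\mathbb R^m;r+q)$.

This is the map of [W]. There the radial homotopy is extended over $N\times\mathbb R^m$, and a collapse map takes the place of excision. The results agree because $\psi$ is natural and multiplicative, and $\psi(\rho^*y)=\tilde y$.

**Proposition 10.** *The map $f_!$ depends only on $f$ and its orientation.*

**Proof:** Under stabilisation we may use the neighbourhood $U\times\mathbb R$. This replaces the image of $\tilde f_*y$ by its suspension, so $f_!y$ is unchanged.

Any two tubular neighbourhoods are isotopic [Hi, §4.5], and an isotopy of embeddings has a level-preserving tubular neighbourhood. It therefore suffices to consider a family of choices indexed by $I$. Apply the construction to the embedding $M\times I\subset N\times I\times\mathbb R^m$ and the pull-back of $y$. We obtain a class on $N\times I$ whose restrictions to the ends are the two values of $f_!y$. The twist is independent of $I$, so these restrictions agree. $\square$

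**Theorem 11.** *For $x\in E^*(N;r)$ and $y\in E^*(M;f^*r')$,*
$$f_!(f^*x\cup y)=x\cup f_!y .$$

**Proof:** The map $\tilde f_*$ commutes with left multiplication by $x$, by (4). So do enlarging supports and $s_m$. $\square$

Finally, let $f:M\to N$ and $g:N\to L$ be smooth and proper, and let $q,r$ be twists on $L$. Let $u$ be a $g^*q$-orientation of $f$ and $v$ an $r$-orientation of $g$. Choose embeddings
$$M\xrightarrow{\ \tilde f\ }Y=N\times\mathbb R^m\xrightarrow{\ k=\tilde g\times\mathrm{id}\ }X=L\times\mathbb R^n\times\mathbb R^m .$$
We stabilise to make $m$ even, which keeps a Koszul sign out of the next definition. The composite has normal bundle $\nu(\tilde f)\oplus f^*\nu(\tilde g)$. The *induced orientation* of $gf$ is $uv:=\mathrm{pr}_1^*u\cup\mathrm{pr}_2^*f^*v$, with twist $q+r$.

**Theorem 12.** *With the induced orientation, $(gf)_!=g_!f_!$.*

**Proof:** Let $\rho:U\to Y$ be the product of $\mathbb R^m$ with a tubular neighbourhood of $\tilde g$. Let $U_f\subset Y$ be a tubular neighbourhood of $M$. Over $U_f$, the vector bundle $\rho$ is isomorphic to the pull-back of its restriction to $M$, by an isomorphism which is the identity over $M$. Hence
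$$\xi:=\rho^{-1}U_f\cong\nu(\tilde f)\oplus f^*\nu(\tilde g)$$
is a tubular neighbourhood of $M$ in $X$. Its first summand is $U_f$ and its second is $\rho^{-1}M$.

We claim that on $\xi$
$$[uv]=\widetilde{[u]}\cup[v].\tag{5}$$
For the radial homotopy of $\xi$ we have $[uv]=\psi(\mathrm{pr}_1^*u)\cup\psi(\mathrm{pr}_2^*f^*v)$. A class supported on one summand is determined by its restriction to the other, by the uniqueness of extensions. The radial homotopy preserves both summands. So $\psi(\mathrm{pr}_1^*u)$ and $\widetilde{[u]}$ agree on the first summand, while $\psi(\mathrm{pr}_2^*f^*v)$ and $[v]$ agree on the second. This proves (5).

Let $y$ be a class on $M$ whose twist is pulled back from $L$, and let $\hat y$ be its extension to $\xi$. The extension of $\tilde f_*y$ from $U_f$ to $\xi$ is $\hat y\cup\widetilde{[u]}$. Therefore
$$k_*\tilde f_*y=(\hat y\cup\widetilde{[u]})\cup[v]=\hat y\cup[uv]=(k\tilde f)_*y$$
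in $E^*_M(\xi)=E^*_M(X)$.

Now enlarge the support to $L\times J^{n+m}$. The right side becomes $s_{n+m}(gf)_!y$. The left side first becomes $k_*s_mf_!y$, which equals $s_m\tilde g_*f_!y$ by (4), and then becomes $s_ms_ng_!f_!y$. Since $s_ms_n=s_{n+m}$ is an isomorphism, the theorem follows. $\square$

## 3 Examples

Let $G$ be a group in $\mathcal P$-spaces. Let $(F,\phi)$ be a $\mathcal P$-algebra in orthogonal spectra with a $G$-action which is a map of $\mathcal P$-algebras. Then $\mathcal P$ acts levelwise on the bar constructions, and hence on $EG$ and $BG$ [May, 12.2].

**Proposition 13.** *The ex-spectrum $E=EG\times_GF$ is a commutative monoid in $Ho\,\mathcal S_{BG}$.*

**Proof:** The formula
$$(w,[x_1,y_1],\dots,[x_j,y_j])\mapsto[\theta(w)(x_1,\dots,x_j),\ \phi(w)(y_1,\dots,y_j)]$$
defines maps $a_K:T_K(E,\dots,E)\to E$. They are natural in $K$ and compatible with (1) and (2).

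Choose an acyclic fibration $\varepsilon:QE\to E$ with $QE$ cofibrant. Lift $a_pT_p(\varepsilon,\varepsilon)$ and $a_*$ through $\varepsilon$ to get $\mu$ and $\eta$. By induction, the iterated product $T_w(QE,\dots,QE)\to QE$ belonging to any word becomes $a_wT_w(\varepsilon,\dots,\varepsilon)$ after composing with $\varepsilon$. For every $w$, this is the restriction of the single map $a_{\mathcal P(j)}T_{\mathcal P(j)}(\varepsilon,\dots,\varepsilon)$. So iterated products correspond under the canonical isomorphisms, which gives all the axioms. $\square$

The operad used for $K$-theory in [W] has no space $\mathcal P(0)$. The unit can then be supplied afterwards.

**Proposition 14.** *Let $\mathcal P(j)$ be given for $j\ge1$ only, and let $G$ be well-pointed. Suppose that $g\mapsto\theta(p)(1,g)$ is a weak equivalence of $G$. Suppose also that $\phi(p)(\eta\wedge-):F\to F$ is a stable equivalence for some $\eta:S\to F$. Then the conclusions of Theorem 5 and Proposition 13 hold over $BG$, with unit $b_!S$, where $b$ is the base point.*

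**Proof:** The earlier proofs give everything that does not mention the unit. Put $\mathbf 1=b_!S$. Since $\theta(p)(b,b)=b$, we have $\mathbf 1\otimes\mathbf 1\cong\mathbf 1$. Moreover $\mathbf 1\otimes-=t_!$ for the weak equivalence $t=\theta(p)(b,-)$, so this functor is an equivalence of categories. An object with these two properties is a unit [DM, Proposition 1.3].

The map $\eta$ defines $\mathbf 1\to E$. The composite $\lambda=\mu(\eta\otimes\mathrm{id}):t_!E\to E$ is adjoint to a map of bundles of spectra $E\to t^*E$. This map is a stable equivalence over $b$, and hence over every point. So $\lambda$ is an automorphism of $E\cong\mathbf 1\otimes E$. It is right $E$-linear by associativity. Thus $\lambda^{-1}\eta$ is a left unit for $\mu$, and a two-sided one by commutativity. $\square$

For twisted $K$-theory, $\mathcal P(j)$ is the space of even unitary isomorphisms $\mathbf H^{\otimes j}\to\mathbf H$ for a graded Hilbert space $\mathbf H$, and $G$ is its even projective unitary group. The map $g\mapsto p(1\otimes g)p^{-1}$ lifts to the contractible even unitary group and fixes the central circle, so it is a weak equivalence. A $K$-theory spectrum with compatible actions and a homotopy unit is constructed in [W, Chapter 3], following [BJS]. Given that operator-theoretic input, which we do not reprove, Proposition 14 yields the parametrised ring spectrum representing twisted $K$-theory.
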